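\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hth}{\tfrac{\theta}{2}}

\begin{document}

\title[Periods of spherical functions]{Periods of spherical functions\\ on real classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E45; Secondary 11F67, 33C67, 43A90}
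\keywords{Ichino--Ikeda period, archimedean $L$-factors, spherical functions, Ramanujan's Master Theorem, Gustafson's integral}

\begin{abstract}
At an unramified $p$-adic place, the local Ichino--Ikeda period of two spherical vectors is a quotient of local $L$-factors. We prove the corresponding formula at the real place for the pairs $\SO(p+1,q)\supset\SO(p,q)$ and $\Un(p+1,q)\supset\Un(p,q)$ of every signature, and for the Fourier--Jacobi periods of $\Sp(2n,\R)$ and $\Un(p,q)$. The proof uses the mechanism behind Ramanujan's Master Theorem for symmetric spaces. Residues turn a spherical inversion integral into a Fourier series on the compact dual, and the formula is then interpolated from the dominant weights.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $G\supset H$ be the special orthogonal groups, or the unitary groups, of a space over a local field and of a nondegenerate hyperplane in it. Let $\varphi_\pi$ and $\varphi_\sigma$ be the spherical functions of two tempered spherical representations $\pi$ of $G$ and $\sigma$ of $H$. If the field is $p$-adic and all data are unramified, then
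\begin{equation}\label{eq:II}
\int_H\varphi_\pi(h)\varphi_\sigma(h)\,dh
=\mathrm{const}\cdot\frac{L(\frac12,\pi\times\sigma)}{L(1,\pi,\Ad)\,L(1,\sigma,\Ad)}\,,
\end{equation}
with a constant independent of $\pi$ and $\sigma$. This was proved by Ichino and Ikeda \cite{II} for orthogonal groups, using the work of Kato, Murase and Sugano \cite{KMS}, and by R.~N.~Harris \cite{Har} for unitary groups.

Formula (\ref{eq:II}) underlies the refined Gan--Gross--Prasad conjecture, which expresses the square of an automorphic period through a central $L$-value and local integrals of this kind. For unitary groups the conjecture is a theorem \cite{BPCZ}. To obtain from it a formula for Maass forms, one has to know the left-hand side of (\ref{eq:II}) at the real places. The simplest instance is classical. For $\SO(2,1)\supset\SO(1,1)$ and imaginary $z,w$, it is the Fourier transform of a Legendre function:
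\begin{equation}\label{eq:Legendre}
\int_{\R}P_{-1/2+2z}(\cosh t)\,e^{2wt}\,dt=\frac{\Gamma(\frac14\pm z\pm w)}{2\pi\,\Gamma(\frac12\pm 2z)}\,.
\end{equation}
The pair $\SO(2,2)\supset\SO(2,1)$ gives the archimedean factor in Watson's triple product formula; see \cite{Ik,Wa}. The $p$-adic proof evaluates a finite sum over the Weyl group, and it does not carry over to the real field.

In this paper we prove (\ref{eq:II}) for real orthogonal and unitary groups of every rank and every signature, quasi-split or not. This is Theorem \ref{thm:main}, which also determines the constant and evaluates the integral for $\Sp(p+1,q)\supset\Sp(p,q)$. A period formula for Maass forms on unitary groups follows (Corollary \ref{cor:global}). Theorem \ref{thm:FJ} extends the evaluation to one-dimensional $K$-types and to Fourier--Jacobi periods. All these results come from one identity for the hypergeometric functions of type $BC$, Theorem \ref{thm:hyper}.

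Our method is taken from Ramanujan's Master Theorem for symmetric spaces, due to Bertram \cite{Ber} in rank one and to \'Olafsson and Pasquale \cite{OP} in general. In that theorem the spherical transform of a function on a noncompact symmetric space is found by interpolating its Fourier coefficients on the compact dual. The inversion integral is converted into the Fourier series by taking one residue for each fundamental weight. Now (\ref{eq:II}) is the spherical transform of $\varphi_\pi|_H$. The theorem of \cite{OP} does not apply to this function, which is in general singular on the compact dual, but the mechanism of its proof does. We write down the inversion integral of the expected answer and continue it in the parameter $z$ of $\pi$. When $z$ reaches the parameter of a finite-dimensional representation, the contour is pinched once for each fundamental weight, and the integral collapses to a finite spherical Fourier series. The Taylor coefficients of the integral are polynomials in $z$, and the leading terms of these series suffice to identify them.

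Several other cases of (\ref{eq:II}) are known over $\R$. For $\GL(n+1)\supset\GL(n)$ the result rests on the Rankin--Selberg integrals of Stade and Ishii \cite{St,IS}; see Ditlevsen and Frahm \cite{DF} and Bj\"orklund, Liu, Yu and Zhang \cite{BLYZ}. That approach needs Whittaker models, which do not exist for groups that are not quasi-split. In real rank one, symmetry breaking operators have been evaluated on spherical vectors by Kobayashi and Speh \cite{KS} and by Frahm and Weiske \cite{FW}. The question whether the split orthogonal groups behave like $\GL(n)$ is raised in the Outlook of \cite{DF}. For discrete series of $\Un(n-1,1)$, see Januszewski \cite{Jan}. We know of no earlier evaluation of (\ref{eq:II}) for a family of real orthogonal or unitary groups of unbounded real rank.

We also borrow from the theory of special functions. Our inversion integral is taken against the Mellin--Barnes density of Gustafson \cite{Gus}. The use of vanishing conditions to identify $BC$-symmetric polynomials goes back to Okounkov \cite{Ok}. Rains obtained the polynomial branching rules, for Koornwinder polynomials, in \cite{Ra1}. In \cite{Ra2} he used determinants to study the action of elliptic Gustafson integrals on interpolation functions. Sections \ref{section:moments} and \ref{section:residues} are a rational counterpart of these results, proved directly.

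Section \ref{section:prelim} collects the facts that we quote, and Section \ref{section:statement} states the main results. The moments of Gustafson's density are studied in Section \ref{section:moments}, and the residues are taken in Section \ref{section:residues}. The periods are evaluated in Section \ref{section:proof} and compared with $L$-factors in Section \ref{section:L}. Section \ref{section:FJ} treats one-dimensional $K$-types and Fourier--Jacobi periods. Some open problems are listed in Section \ref{section:further}.

\subsection*{Notation}
We write $\Z^+$ for the nonnegative integers. A gamma function containing signs $\pm$ stands for the product over all choices of the signs. Thus $\Gamma(a\pm z\pm w)$ has four factors. The size of a partition $\nu$ is $|\nu|$. The symbol $\doteq$ denotes equality up to a positive factor independent of the spectral parameters.

\section{Preliminaries}\label{section:prelim}

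\subsection{Hypergeometric functions of type $BC$}
Let $n\geq1$ and let $W$ be the group of signed permutations of $n$ coordinates. We parametrize the multiplicity functions on the root system $BC_n$ by real triples $(\theta,u,v)$ with $\theta>0$:
$$k(e_i\pm e_j)=\theta,\qquad k(e_j)=2v-1,\qquad k(2e_j)=u-v+\tfrac12 .$$
Then $\rho=\frac12\sum_{\beta>0}k(\beta)\beta$ has the coordinates
$$\rho_j=u+(n-j)\theta .$$
We call the triple \emph{positive} if $k\geq0$, and \emph{admissible} if $u+v\geq\frac12$. A positive triple is admissible and has $u\geq0$.

Let $F_w(s)$ be the Heckman--Opdam hypergeometric function with spectral parameter $w\in\C^n$. It is $W$-invariant in $w$ and in $s$, and $F_w(0)=1$. It is jointly holomorphic for $w\in\C^n$, for $s$ near $\R^n$, and for $(\theta,u,v)$ near the admissible triples; see \cite{HS}, Part I, Theorem 4.4.2 and Remark 4.4.3. For positive triples it is holomorphic on the tube $\|\Im s\|<\frac12$, where
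\begin{equation}\label{eq:Opdam}
|F_w(s)|\leq|W|^{1/2}\exp\big(\|\Re w\|\,\|\Re s\|+(\|\Im w\|+\|\rho\|)\,\|\Im s\|\big);
\end{equation}
see \cite{Op}, Theorem 3.15 and Proposition 6.1.

We regard $F_w$ as a symmetric function $F_w(x)$ of the variables $x_j=\sinh^2(s_j/2)$. It is holomorphic near $x=0$, and $F_w^{[m]}(x)$ denotes the homogeneous part of degree $m$ of its Taylor series. For $n=1$ we have $F_w(x)={}_2F_1(u+w,u-w;u+v;-x)$.

On the chamber $x_1>\dots>x_n>0$ we use the measure
\begin{equation}\label{eq:dm}
dm(x)=\prod_j x_j^{u+v-1}(1+x_j)^{u-v}\prod_{i<j}(x_i-x_j)^{2\theta}\,dx .
\end{equation}
The $c$-function adapted to the variables $x$ is
\begin{equation}\label{eq:c}
c(w)=c_0\prod_j\frac{\Gamma(2w_j)}{\Gamma(u+w_j)\Gamma(v+w_j)}\prod_{i<j}\frac{\Gamma(w_i\pm w_j)}{\Gamma(\theta+w_i\pm w_j)}\,,
\end{equation}
where
$$c_0=\prod_{j=1}^n\frac{\Gamma(u+v+(j-1)\theta)\,\Gamma(j\theta)}{\Gamma(\theta)}\,.$$
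It is the usual $c$-function multiplied by $\prod_j4^{w_j-\rho_j}$. For positive triples, Opdam's Plancherel theorem (\cite{Op}, Theorem 9.13) says that $\widetilde f(w)=\int fF_w\,dm$ extends to a unitary map from $L^2(dm)$ onto the $W$-invariant functions on $(i\R)^n$ that are square integrable for the measure
\begin{equation}\label{eq:Planch}
\frac1{|W|}\,\frac{1}{c(w)c(-w)}\,\frac{dw}{(2\pi i)^n}\,.
\end{equation}
If $\widetilde f$ is also integrable, then $f(x)$ is the integral of $\widetilde f(w)F_w(x)$ against (\ref{eq:Planch}).

\subsection{Jacobi polynomials and interpolation}
The dominant weights are the partitions $\nu$ with at most $n$ parts, and the fundamental weights are $\varpi_j=e_1+\dots+e_j$. The function $F_{\rho+\nu}$ is the normalized Jacobi polynomial. For the multiplicities of a symmetric space, it is a spherical function on the compact dual. Let $P_\nu$ be the monic Jack polynomial with parameter $\theta$. It does not depend on $u$ and $v$. Setting the last variable equal to zero turns $P_\nu$ into the Jack polynomial in one variable fewer if $\nu_n=0$, and into $0$ otherwise.

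\begin{Lemma}\label{lemma:Taylor}
Let $(\theta,u,v)$ be positive, with $u>0$, and let $m\in\Z^+$.
\begin{enumerate}
\item[(a)] $F_w^{[m]}(x)$ is a $W$-invariant polynomial in $w$ of degree at most $2m$.
\item[(b)] $F_{\rho+\nu}^{[m]}=0$ if $|\nu|<m$, and $F_{\rho+\nu}^{[m]}=c(\rho+\nu)P_\nu$ if $|\nu|=m$.
\item[(c)] A $W$-invariant polynomial $f$ of degree at most $2m$ which vanishes at all points $\rho+\nu$ with $|\nu|\leq m$ is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{eq:Opdam}), there is $\varepsilon>0$ such that $F_w(x)$ is bounded, uniformly in $w$, on the polydisc $|x_j|\leq\varepsilon(1+\|w\|)^{-2}$. By Cauchy's inequalities, its Taylor coefficients of degree $m$ are $O((1+\|w\|)^{2m})$. They are entire in $w$, and (a) follows. Part (b) is the leading term of the binomial formula, combined with Opdam's evaluation formula; see \cite{OO}, Proposition 2.3 and (2.12).

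Part (c) is well known, and follows by induction on $n$ and $m$. It is trivial for $n=0$. The polynomial $f(w_1,\dots,w_{n-1},u)$ satisfies the hypothesis with $(n-1,u+\theta)$ in place of $(n,u)$, so it is zero. Hence $f$ is divisible by $\prod_j(w_j^2-u^2)$. If $m<n$, then $f=0$. Otherwise the quotient satisfies the hypothesis with $(m-n,u+1)$ in place of $(m,u)$.
\end{proof}

\subsection{Spherical functions and normalization of measures}\label{subsection:groups}
Let $\F$ be $\R$, $\C$ or $\mathbb H$, and let $H=\Un(p,q;\F)$ with $p,q\geq1$. So $H$ is $\Or(p,q)$, $\Un(p,q)$ or $\Sp(p,q)$. Let $K=\Un(p;\F)\times\Un(q;\F)$, and set
\begin{equation}\label{eq:geom}
n=\min(p,q),\quad r=|p-q|,\quad \theta=\tfrac12\dim_\R\F,\quad
u_r=\frac{\theta(r+2)-1}2,\quad v_r=\frac{\theta r+1}2 .
\end{equation}
The triple $(\theta,u_r,v_r)$ is positive. Let $a_t\in H$ be the product of the hyperbolic rotations by $t_1,\dots,t_n$ in $n$ orthogonal coordinate planes, and put $x_j=\sinh^2t_j$. The spherical function $\varphi^H_w$ with spectral parameter $t\mapsto2\langle w,t\rangle$ satisfies
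$$\varphi_w^H(a_t)=F_w(x);$$
see \cite{HS}, Part I, Chapter 5. The tempered spherical representations correspond to $w\in(i\R)^n$. For these, Harish-Chandra's estimate gives
\begin{equation}\label{eq:HC}
|\varphi^H_w(a_t)|\leq\varphi^H_0(a_t)\leq C(1+\|t\|)^Me^{-2\langle\rho,t\rangle},\qquad t_1\geq\dots\geq t_n\geq0 .
\end{equation}
We normalize the Haar measure so that $\int_Hf\,dh=\int f(a_t)\,dm(x)$ for $K$-biinvariant $f$. The Haar measure of $\SO(p,q)$ is normalized by requiring the same formula for the restrictions of these functions.

\subsection{Gustafson's integral}
Let $N=2n+1$ or $N=2n+2$, let $\alpha\in\C^N$, and write $|\alpha|=\alpha_1+\dots+\alpha_N$. Set
$$\delta_\alpha(y)=\frac{\prod_{i=1}^N\Gamma(\alpha_i\pm y)}{\Gamma(\pm2y)},\qquad
Z(\alpha)=\prod_{i<j}\Gamma(\alpha_i+\alpha_j)\cdot
\begin{cases}1&\text{if $N=2n+1$,}\\ \Gamma(|\alpha|)^{-1}&\text{if $N=2n+2$,}\end{cases}$$
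and
$$\Delta_\alpha(w)=\frac1{Z(\alpha)}\prod_{j=1}^n\delta_\alpha(w_j)\prod_{i<j}\frac1{\Gamma(\pm w_i\pm w_j)}\,.$$
We always assume $\Re|\alpha|>0$. By the reflection formula,
\begin{equation}\label{eq:reflection}
\frac1{\Gamma(\pm w_i\pm w_j)}=\frac{(w_i^2-w_j^2)(\sin^2\pi w_i-\sin^2\pi w_j)}{\pi^2}\,.
\end{equation}
By Stirling's formula, $\delta_\alpha(y)$ decays in vertical strips like a power of $|y|$ times $e^{-\pi(N-2)|\Im y|}$. Since $N-2\geq2n-1$, we obtain
\begin{equation}\label{eq:decay}
|\Delta_\alpha(w)|\leq C(1+\|w\|)^Me^{-\pi\sum_j|\Im w_j|}
\end{equation}
for bounded $\Re w$, away from the poles and locally uniformly in $\alpha$.

Call $\alpha$ \emph{nonsingular} if $\alpha_i+\alpha_j\notin-\Z^+$ for all $i\leq j$. In this case there is a Barnes contour $\mathcal C$, equal to $i\R$ outside a compact set, with the points of $\alpha_i+\Z^+$ on its right and their negatives on its left. We define
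$$E_\alpha[f]=\frac1{|W|}\int_{\mathcal C^n}f(w)\Delta_\alpha(w)\,\frac{dw}{(2\pi i)^n}\,.$$
If $f$ is entire and of polynomial growth for bounded $\Re w$, then $E_\alpha[f]$ is holomorphic on the set of nonsingular $\alpha$. If $\Re\alpha_i>0$ for all $i$, we can take $\mathcal C=i\R$. Gustafson's formula is
\begin{equation}\label{eq:Gustafson}
E_\alpha[1]=1 .
\end{equation}
For $N=2n+2$ this is \cite{Gus}, Theorem 9.3. The case $N=2n+1$ follows by letting $\alpha_{2n+2}=L\to+\infty$. Dominated convergence applies because, on $i\R$, the quotient $\Gamma(L\pm y)/\Gamma(L)^2$ is bounded by $1$ and tends to $1$.

\section{Statement of the period formula}\label{section:statement}

\noindent
We attach to $(n,\theta,u,v)$ a second set of data $(n',\theta,u',v')$ and a vector $\alpha(z)$, $z\in\C^{n'}$, in one of three ways. In the last column, each sign $\pm$ accounts for two entries.
$$\begin{array}{c|c|c|c|l}
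\text{type}&n'&u'&v'&\alpha(z)\\ \hline
\text{I}&n&u+\theta/2&v+\theta/2&(\theta/2\pm z_1,\dots,\theta/2\pm z_n,\,u,\,v)\\
\text{II}&n+1&u-\theta/2&v-\theta/2&(\theta/2\pm z_1,\dots,\theta/2\pm z_{n+1})\\
\text{III}&n&u+\theta/2&v-\theta/2&(\theta/2\pm z_1,\dots,\theta/2\pm z_n,\,u)
\end{array}$$
Objects belonging to the second set of data carry a prime. In type II we abbreviate $F'_z(x_1,\dots,x_n,0)$ to $F'_z(x)$. In each type, $|\alpha(z)|$ is independent of $z$, and
\begin{equation}\label{eq:rhoshift}
\rho'_j=\rho_j+\hth\qquad(1\leq j\leq n).
\end{equation}
Define
\begin{equation}\label{eq:I}
I(z,w)=\frac{c_0^2}{\Gamma(\theta)^n\,Q(z,w)}\cdot
\frac{\prod_{i=1}^{n'}\prod_{j=1}^n\Gamma(\frac\theta2\pm z_i\pm w_j)}
{\prod_{i<j\leq n'}\Gamma(\theta\pm z_i\pm z_j)\prod_{i<j\leq n}\Gamma(\theta\pm w_i\pm w_j)}\,,
\end{equation}
where
$$Q(z,w)=\begin{cases}
\dfrac{\Gamma(u+v)}{\Gamma(u+v+n\theta)}\prod_{j=1}^n\Gamma(u'\pm z_j)\Gamma(v'\pm z_j)&\text{in type I,}\\[3mm]
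\dfrac{\Gamma(\theta)}{\Gamma((n+1)\theta)}\prod_{j=1}^n\Gamma(u\pm w_j)\Gamma(v\pm w_j)&\text{in type II,}\\[3mm]
\prod_{j=1}^n\Gamma(u'\pm z_j)\Gamma(v\pm w_j)&\text{in type III.}
\end{cases}$$
Writing out $Z(\alpha(z))$ and using (\ref{eq:c}), we find
\begin{equation}\label{eq:IDelta}
\Delta_{\alpha(z)}(w)=\frac{I(z,w)}{c(w)c(-w)}\,.
\end{equation}

\begin{Thm}\label{thm:hyper}
Let $(\theta,u,v)$ be positive. In type II, assume also that $u+v\geq\theta+\frac12$.
\begin{enumerate}
\item If $|\Re z_i|<\theta/2$ for all $i$, then for all $x\in[0,\infty)^n$ we have
\begin{equation}\label{eq:restriction}
F'_z(x)=\frac1{|W|}\int_{(i\R)^n}\frac{I(z,w)\,F_w(x)}{c(w)c(-w)}\,\frac{dw}{(2\pi i)^n}\,.
\end{equation}
If $u>0$, the formula holds whenever $\alpha(z)$ is nonsingular, with $\mathcal C$ in place of $i\R$.
\item Let $z\in(i\R)^{n'}$. Then $F'_z\in L^2(dm)$, and its transform is $I(z,\cdot)$. If the function $|F'_z|\sup_{w\in(i\R)^n}|F_w|$ is integrable for $dm$, then
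$$\int F'_z(x)F_w(x)\,dm(x)=I(z,w)\qquad\text{for all $w\in(i\R)^n$.}$$
\end{enumerate}
\end{Thm}

Let $H=\Un(p,q;\F)$ be embedded in $G=\Un(p+1,q;\F)$ as the stabilizer of the first basis vector. By (\ref{eq:geom}), the data of $G$ arise from those of $H$ by type I if $p\geq q$, and by type II if $p<q$.

\begin{Thm}[The period formula at a real place]\label{thm:main}
Let $p,q\geq1$, $z\in(i\R)^{n'}$ and $w\in(i\R)^n$.
\begin{enumerate}
\item For $\F=\R,\C,\mathbb H$ we have, with absolute convergence,
\begin{equation}\label{eq:main}
\int_H\varphi_z^G(h)\,\varphi_w^H(h)\,dh=I(z,w)>0 .
\end{equation}
The same formula holds for $\SO(p+1,q)\supset\SO(p,q)$.
\item Let $(G,H)$ be $(\SO(p+1,q),\SO(p,q))$ or $(\Un(p+1,q),\Un(p,q))$, and let $\pi$ and $\sigma$ be the tempered representations with spherical functions $\varphi^G_z$ and $\varphi^H_w$. Then
$$\int_H\varphi_z^G(h)\,\varphi_w^H(h)\,dh\doteq\frac{L(\frac12,\pi\times\sigma)}{L(1,\pi,\Ad)\,L(1,\sigma,\Ad)}\,.$$
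\end{enumerate}
\end{Thm}

In particular, the spherical vectors are always test vectors for the period. Part (2) also holds when $pq=0$. In that case $H$ is compact and the integral is constant, and the computation in Section \ref{section:L} shows that the right-hand side is constant too.

\begin{Ex}
For $H=\SO(1,1)$ we have $(\theta,u,v)=(\frac12,0,\frac12)$, and (\ref{eq:main}) is (\ref{eq:Legendre}). For $H=\SO(1,2)$ we have $(\theta,u,v)=(\frac12,\frac14,\frac34)$. With $\lambda_1=z_1+z_2$, $\lambda_2=z_1-z_2$ and $\lambda_3=2w$, formula (\ref{eq:main}) becomes the known triple product formula
$$\int_1^\infty\prod_{j=1}^3P_{-1/2+\lambda_j}(y)\,dy
=\frac{\Gamma\big(\frac14\pm\frac{\lambda_1}2\pm\frac{\lambda_2}2\pm\frac{\lambda_3}2\big)}{4\pi^2\prod_{j=1}^3\Gamma(\frac12\pm\lambda_j)}\,.$$
\end{Ex}

We now give the global consequence. Let $E$ be a CM field with maximal totally real subfield $E^+$. Let $V$ be a Hermitian space over $E$, and set $\mathbf H=\Un(V)$ and $\mathbf G=\Un(V\oplus E)$. Let $\Pi$ be an everywhere tempered cuspidal automorphic representation of $\mathbf G\times\mathbf H$, and let $\phi=\otimes\phi_\mathfrak v\in\Pi$ be nonzero. Beuzart-Plessis, Chaudouard and Zydor (\cite{BPCZ}, \S1.1.6) proved that, for the Tamagawa measures,
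\begin{equation}\label{eq:BPCZ}
\frac{\big|\int_{[\mathbf H]}\phi\big|^2}{(\phi,\phi)}=\frac{\mathcal L(\frac12,\Pi)}{|S|}\prod_{\mathfrak v}\mathcal P^\natural_\mathfrak v,
\qquad
\mathcal P_\mathfrak v^\natural=\frac{1}{\mathcal L(\frac12,\Pi_\mathfrak v)}\int_{\mathbf H(E^+_\mathfrak v)}\frac{(\Pi_\mathfrak v(h)\phi_\mathfrak v,\phi_\mathfrak v)}{(\phi_\mathfrak v,\phi_\mathfrak v)}\,dh .
\end{equation}
Here $S$ is the finite $2$-group attached to the base change of $\Pi$. The quantity $\mathcal L(\frac12,\Pi)$ is the completed global version of the quotient in (\ref{eq:II}), multiplied by abelian $L$-values independent of $\Pi$, and $\mathcal L(\frac12,\Pi_\mathfrak v)$ is its local factor. Theorem \ref{thm:main}(2) evaluates the archimedean terms.

\begin{Cor}\label{cor:global}
Suppose that, at each real place, $\phi_\mathfrak v$ is fixed by $K_\mathbf G\times K_\mathbf H$, where $K_\mathbf H\subset K_\mathbf G$ are maximal compact subgroups. Then
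$$\frac{\big|\int_{[\mathbf H]}\phi\big|^2}{(\phi,\phi)}=C_\infty\,\frac{\mathcal L(\frac12,\Pi)}{|S|}\prod_{\mathfrak v<\infty}\mathcal P^\natural_\mathfrak v\,,$$
where $C_\infty>0$ depends only on the signatures of $V$ and on the archimedean Haar measures.
\end{Cor}

\section{The moments of Gustafson's density}\label{section:moments}

\noindent
In this section $\theta,u,v>0$. For a partition $\kappa$ with at most $n$ parts, let $m_i=\kappa_i+n-i$ and
$$s_\kappa(w)=\frac{\det\big(w_j^{2m_i}\big)}{\prod_{i<j}(w_i^2-w_j^2)}\,.$$
The $s_\kappa$ with $|\kappa|\leq m$ form a basis of the $W$-invariant polynomials of degree at most $2m$. For an even polynomial $g$ in one variable and $1\leq j\leq n$, set
$$S_j(y)=(\sin\pi y)^{2(n-j)},\qquad J_j(g)=\frac1{2\pi i}\int_{\mathcal C}g(y)S_j(y)\delta_\alpha(y)\,dy .$$
By (\ref{eq:reflection}),
\begin{equation}\label{eq:twodet}
s_\kappa(w)\prod_{i<j}\frac1{\Gamma(\pm w_i\pm w_j)}=\pi^{-n(n-1)}\det\big(w_j^{2m_i}\big)\det\big(S_i(w_j)\big).
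\end{equation}
Expanding both determinants and integrating, we obtain
\begin{equation}\label{eq:Andreief}
E_\alpha[s_\kappa]=\frac{\det\big(J_j(y^{2m_i})\big)_{i,j}}{2^n\pi^{n(n-1)}Z(\alpha)}\,.
\end{equation}

\begin{Lemma}\label{lemma:exact}
Let $\Re\alpha_i>0$ for all $i$, and let $A(y)=\prod_i(\alpha_i+y)$. For an even polynomial $g$, set
$$Tg(y)=\frac{A(y)g(y+\frac12)-A(-y)g(y-\frac12)}{2y}\,.$$
Then $Tg$ is an even polynomial, and $J_j(Tg)=0$ for all $j$.
\end{Lemma}

\begin{proof}
The first claim holds because $yTg(y)$ is the odd part of $A(y)g(y+\frac12)$. Let
$$\Omega(y)=\frac{\prod_i\Gamma(\alpha_i+\frac12\pm y)}{\Gamma(2y)\Gamma(1-2y)}\,.$$
The functional equation of the gamma function gives
$$\Omega(y+\tfrac12)=\frac{A(y)\delta_\alpha(y)}{2y},\qquad\Omega(y-\tfrac12)=\frac{A(-y)\delta_\alpha(y)}{2y}\,.$$
Since $S_j$ has period $1$, the integrand of $J_j(Tg)$ equals $h(y+\frac12)-h(y-\frac12)$, where $h(y)=S_j(y+\frac12)\Omega(y)g(y)$. The function $h$ is holomorphic and exponentially decreasing on the strip $|\Re y|\leq\frac12$. The second claim now follows from Cauchy's theorem.
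\end{proof}

\begin{Prop}\label{prop:poly}
Let $f$ be a $W$-invariant polynomial of degree at most $2m$. There is a $W'$-invariant polynomial $\mathcal Ef$ of degree at most $2m$ such that $E_{\alpha(z)}[f]=\mathcal Ef(z)$ whenever $\alpha(z)$ is nonsingular. The coefficients of $\mathcal Es_\kappa$ are rational functions of $(\theta,u,v)$, regular for $\theta,u,v>0$.
\end{Prop}

\begin{proof}
The $z$ with $\alpha(z)$ nonsingular form a connected open set. So we may suppose that $|\Re z_i|<\theta/2$. We have
$$A(y)=A_0(y)\prod_{i=1}^{n'}\big((y+\hth)^2-z_i^2\big),$$
where $A_0$ is $(y+u)(y+v)$, $1$ or $y+u$ in types I, II or III. The leading term of $T(y^{2l})$ as a polynomial in $y$ is $(|\alpha|+l)y^{2n+2l}$ in types I and II, and $y^{2n+2l}$ in type III. Its coefficient is positive and independent of $z$.

Moreover, $T(y^{2l})$ is $W'$-invariant in $z$ and has total degree at most $2n+2l$ in $(y,z)$. This is clear in type III. In the other types, the part of $A(y)(y+\frac12)^{2l}$ of top total degree $2n+2l+2$ is even in $y$, so it does not contribute to $T(y^{2l})$.

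It follows by induction on $l$ that
$$y^{2l}\equiv\sum_{j=0}^{n-1}d_{l,j}(z)\,y^{2j}\quad\text{modulo the image of $T$,}$$
where $d_{l,j}$ is a $W'$-invariant polynomial of degree at most $2(l-j)$, and is zero if $l<j$. Its coefficients are rational in $(\theta,u,v)$, with denominators that are products of factors from $|\alpha|+\Z^+$. Lemma \ref{lemma:exact}, together with (\ref{eq:Andreief}) and (\ref{eq:Gustafson}), gives
$$E_{\alpha(z)}[s_\kappa]=\det\big(d_{m_i,n-j}(z)\big)\,E_{\alpha(z)}[1]=\det\big(d_{m_i,n-j}(z)\big).$$
This determinant has degree at most $2\sum_im_i-2\sum_j(n-j)=2|\kappa|$.
\end{proof}

\section{Residues at the dominant weights}\label{section:residues}

\noindent
In this section we assume that
\begin{equation}\label{eq:generic}
u>v>\theta+1,\qquad\text{and $1,\theta,u,v$ are linearly independent over $\mathbb Q$.}
\end{equation}
Then both $(\theta,u,v)$ and $(\theta,u',v')$ are positive, and $u,u'>0$. Let $\nu$ be a partition with at most $n'$ parts. In types I and III we put $\nu_{n+1}=0$. For a partition $\mu$ with at most $n$ parts, write $\mu\prec\nu$ if $\nu_j\geq\mu_j\geq\nu_{j+1}$ for $1\leq j\leq n$.

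\begin{Prop}\label{prop:residues}
There are numbers $B(\nu,\mu)$ such that
\begin{equation}\label{eq:collapse}
\mathcal Ef(\rho'+\nu)=\sum_{\mu\prec\nu}B(\nu,\mu)\,f(\rho+\mu)
\end{equation}
for all $W$-invariant polynomials $f$. If $\nu_{n+1}=0$, then
\begin{equation}\label{eq:top}
B(\nu,\nu)=\frac{c'(\rho'+\nu)}{c(\rho+\nu)}\,.
\end{equation}
\end{Prop}

\begin{proof}
Take $z=\rho'+\nu-\varepsilon(\varpi_1+\dots+\varpi_n)$ with $\varepsilon>0$ small. We name the entries of $\alpha=\alpha(z)$ as follows. Let $a_j=\hth-z_j$ and $b_{j-1}=\hth+z_j$ for $1\leq j\leq n$. Let $b_n=\hth+z_{n+1}$ in type II, and $b_n=u$ otherwise. At $\varepsilon=0$ we have
$$a_j=-u-(n-j)\theta-\nu_j\quad(1\leq j\leq n),\qquad b_j=u+(n-j)\theta+\nu_{j+1}\quad(0\leq j\leq n).$$
In types I and II there is one more entry $b_*$, equal to $v$ and to $\theta-u-\nu_{n+1}$ respectively. For all $\varepsilon$,
\begin{equation}\label{eq:pinch}
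a_j+b_j=-(\nu_j-\nu_{j+1})+\varepsilon\qquad(1\leq j\leq n).
\end{equation}
Note that $\nu_j-\nu_{j+1}$ is the coordinate of $\nu$ along $\varpi_j$. By (\ref{eq:generic}), the $n$ sums (\ref{eq:pinch}) are the only ones among the numbers $2\alpha_i$ and $\alpha_i\pm\alpha_j$ $(i<j)$ that are integers at $\varepsilon=0$. In particular, $Z(\alpha)$ has a pole of order exactly $n$ at $\varepsilon=0$.

For small $\varepsilon>0$ the poles of $\delta_\alpha$ are simple. If $a$ is an entry of $\alpha$ and $l\in\Z^+$, then
$$R(a,l):=-\mathop{\rm Res}_{y=a+l}\delta_\alpha(y)=\frac{(-1)^l}{l!}\,\frac{\Gamma(2a+l)}{\Gamma(\pm2(a+l))}\prod_{\alpha_i\neq a}\Gamma\big(\alpha_i\pm(a+l)\big).$$
We move $\mathcal C$ to $i\R$. Since the integrand is even and $S_j$ has period $1$,
$$J_j(g)=\frac1{2\pi i}\int_{i\R}gS_j\delta_\alpha\,dy+2\sum_{a+l<0}R(a,l)\,g(a+l)\,S_j(a).$$
The integral stays bounded as $\varepsilon\to0$, because no pole approaches $i\R$. The entries $b_0,\dots,b_n$ are positive and do not occur as $a$ in the sum. By (\ref{eq:pinch}), the only coefficients in the sum that can be unbounded are the $R(a_h,l)$ with $0\leq l\leq\nu_h-\nu_{h+1}$. They all occur, since $a_h+l\leq\varepsilon-b_h<0$, and each has a simple pole at $\varepsilon=0$. Hence
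$$J_j(g)=2\sum_{h=1}^nL_h(g)\,S_j(a_h)+O(1),\qquad L_h(g)=\sum_{l=0}^{\nu_h-\nu_{h+1}}R(a_h,l)\,g(a_h+l),$$
and therefore
$$\det\big(J_j(y^{2m_i})\big)=2^n\det\big(L_h(y^{2m_i})\big)\det\big(S_j(a_h)\big)+O(\varepsilon^{1-n}).$$
We insert this in (\ref{eq:Andreief}), expand the first determinant by multilinearity, and use (\ref{eq:twodet}) and the periodicity of $S_j$. For $f=s_\kappa$, and hence for every $f$, the result is
$$\mathcal Ef(z)=\sum_{l_1,\dots,l_n}f(a_1+l_1,\dots,a_n+l_n)\,\frac{\prod_jR(a_j,l_j)}{Z(\alpha)\prod_{i<j}\Gamma\big(\pm(a_i+l_i)\pm(a_j+l_j)\big)}+O(\varepsilon),$$
where $0\leq l_j\leq\nu_j-\nu_{j+1}$. Put $\mu_j=\nu_j-l_j$. As $\varepsilon\to0$, the argument of $f$ tends to $-(\rho+\mu)$, and the quotient tends to a finite limit $B(\nu,\mu)$. This proves (\ref{eq:collapse}).

Suppose now that $\nu_{n+1}=0$, and take all $l_j=0$. Let $b,\tilde b$ range over the entries of $\alpha$ other than $a_1,\dots,a_n$. We have
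$$\frac{\prod_jR(a_j,0)}{\prod_{i<j}\Gamma(\pm a_i\pm a_j)}=\frac{\prod_{i<j}\Gamma(a_i+a_j)\prod_{j,b}\Gamma(b\pm a_j)}{\prod_{i\leq j}\Gamma(-a_i-a_j)}\,.$$
The factors $\Gamma(a_i+a_j)$ and $\Gamma(b+a_j)$ cancel against $Z(\alpha)$, and we can then set $\varepsilon=0$. With $w=\rho+\nu$ we get
$$B(\nu,\nu)=\frac{\Gamma(|\alpha|)\prod_{j,b}\Gamma(b+w_j)}{\prod_{i\leq j}\Gamma(w_i+w_j)\prod_{\{b,\tilde b\}}\Gamma(b+\tilde b)}\,,$$
where the last product is over unordered pairs of distinct entries, and $\Gamma(|\alpha|)$ is omitted in type III. The entries $b$ are now $\theta+w_1,\dots,\theta+w_n,u$ and, in types I and II, $b_*$. So
\begin{equation}\label{eq:Bexplicit}
B(\nu,\nu)=M\prod_{i<j}\frac{\Gamma(\theta+w_i+w_j)^2}{\Gamma(w_i+w_j)\Gamma(2\theta+w_i+w_j)}
\prod_j\frac{\Gamma(\theta+2w_j)}{\Gamma(2w_j)}\prod_j\frac{\Gamma(u+w_j)}{\Gamma(\theta+u+w_j)}\,.
\end{equation}
Here $M=1$ in type III, and otherwise
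$$M=\frac{\Gamma(n\theta+u+b_*)}{\Gamma(u+b_*)}\prod_j\frac{\Gamma(b_*+w_j)}{\Gamma(\theta+b_*+w_j)}\,.$$

It remains to compare (\ref{eq:Bexplicit}) with $c'(z)/c(w)$, where now $z=\rho'+\nu$, so that $z_j=w_j+\hth$ for $j\leq n$. In (\ref{eq:c}), the pairs $i<j\leq n$ give the first product in (\ref{eq:Bexplicit}), and the quotients $\Gamma(2z_j)/\Gamma(2w_j)$ with $j\leq n$ give the second. The other factors depend on the type.

In type III we have $u'+z_j=\theta+u+w_j$, $v'+z_j=v+w_j$ and $c_0'=c_0$. This gives the third product.

In type I we have $u'+z_j=\theta+u+w_j$, $v'+z_j=\theta+v+w_j$ and $c_0'/c_0=\Gamma(n\theta+u+v)/\Gamma(u+v)$. This gives the third product and $M$.

In type II we have $u'+z_j=u+w_j$ and $v'+z_j=v+w_j$, so these factors cancel. Moreover, $z_{n+1}=u'$ and $b_*=\theta-u$. Hence $z_j+z_{n+1}=u+w_j$ and $z_j-z_{n+1}=b_*+w_j$, and the pairs $(j,n+1)$ give the third product and the product in $M$. What is left is
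$$\frac{c_0'}{c_0\,\Gamma(u'+v')}=\frac{\Gamma((n+1)\theta)}{\Gamma(\theta)}\,,$$
which is the first factor of $M$. This proves (\ref{eq:top}).
\end{proof}

\section{Proof of the period formula}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Fix $m\in\Z^+$ and $x\in\C^n$, and let $f_m(w)=F_w^{[m]}(x)$. We first show that, if $u>0$,
\begin{equation}\label{eq:coeff}
F_z'^{[m]}(x)=\mathcal Ef_m(z)\qquad(z\in\C^{n'}).
\end{equation}
Assume (\ref{eq:generic}). By Lemma \ref{lemma:Taylor}(a) and Proposition \ref{prop:poly}, both sides are $W'$-invariant polynomials of degree at most $2m$. By Lemma \ref{lemma:Taylor}(c), it is enough to compare them at $z=\rho'+\nu$ with $|\nu|\leq m$. We use Lemma \ref{lemma:Taylor}(b) and (\ref{eq:collapse}).

Suppose that $|\nu|<m$ or $\nu_{n+1}>0$. Then every $\mu\prec\nu$ has $|\mu|<m$, and the right-hand side vanishes. So does the left-hand side, since $P_\nu(x_1,\dots,x_n,0)=0$ when $\nu_{n+1}>0$. Suppose instead that $|\nu|=m$ and $\nu_{n+1}=0$. Then only $\mu=\nu$ contributes, and the two sides are $c'(\rho'+\nu)P_\nu(x)$ and $B(\nu,\nu)c(\rho+\nu)P_\nu(x)$. They agree by (\ref{eq:top}).

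The triples allowed in the theorem with $u>0$ form a convex set, on which $(\theta,u',v')$ is admissible. Both sides of (\ref{eq:coeff}) are real analytic on this set. For the right-hand side, this is seen by expanding $f_m$ in the $s_\kappa$ with $|\kappa|\leq m$. The triples (\ref{eq:generic}) are dense in a nonempty open subset. Hence (\ref{eq:coeff}) holds whenever $u>0$.

Let $u>0$ and $|\Re z_i|<\theta/2$. By (\ref{eq:IDelta}), the right-hand side of (\ref{eq:restriction}) is $E_{\alpha(z)}$ applied to $w\mapsto F_w(x)$. By (\ref{eq:Opdam}) and (\ref{eq:decay}), this integral converges uniformly for $s$ in the tube $\|\Im s\|<\frac12$. It is therefore holomorphic in $s$, and its Taylor coefficients at $x=0$ can be computed under the integral sign. By (\ref{eq:coeff}), they are those of $F'_z$. Both functions are real analytic in $s\in\R^n$, so (\ref{eq:restriction}) follows. For fixed real $s$, the function $F_w(s)$ is bounded for bounded $\Re w$. Analytic continuation in $z$ then gives the statement about $\mathcal C$.

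If $u=0$, then $v=\frac12$, and we let $u\downarrow0$ with $v$ and $\theta$ fixed. For real $y$ we have $|\Gamma(u+iy)|^2\leq y^{-2}|\Gamma(1+u+iy)|^2$, and $1/\Gamma(\pm2iy)$ has a double zero at $y=0$. Also $Z(\alpha(z))$ has a finite nonzero limit. So (\ref{eq:decay}) holds on $(i\R)^n$ uniformly as $u\downarrow0$, and dominated convergence completes the proof of (1).

Now let $z$ be imaginary. By (\ref{eq:I}), the function $I(z,\cdot)$ is continuous on $(i\R)^n$. By Stirling's formula it satisfies a bound of the form (\ref{eq:decay}), so it is bounded. It is integrable for the measure (\ref{eq:Planch}) by (\ref{eq:IDelta}), and hence also square integrable. Part (1) and the Plancherel theorem show that $F'_z\in L^2(dm)$, with transform $I(z,\cdot)$. Under the integrability hypothesis, $\int F'_zF_w\,dm$ is continuous in $w$ and is the pointwise limit of the transforms of the truncations of $F'_z$. So it equals $I(z,w)$ almost everywhere, and thus everywhere.
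\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
In the chamber $t_1\geq\dots\geq t_n\geq0$ we have $dm\leq Ce^{4\langle\rho,t\rangle}dt$. By (\ref{eq:HC}) for $G$ and for $H$, and by (\ref{eq:rhoshift}),
\begin{equation}\label{eq:conv}
\varphi_0^G(a_t)\,\varphi_0^H(a_t)\,dm\leq C(1+\|t\|)^Me^{-\theta(t_1+\dots+t_n)}\,dt .
\end{equation}
So Theorem \ref{thm:hyper}(2) applies and gives (\ref{eq:main}). The gamma factors in (\ref{eq:I}) have arguments with positive real part, and the nonreal ones occur in conjugate pairs. Hence $I(z,w)>0$.

For $p\neq q$, the groups $\SO(p,q)$ and $\Or(p,q)$ have the same spherical functions. For $p=q$, the spherical function of $\Or(p,p)$ is the average of that of $\SO(p,p)$ under $t_p\mapsto-t_p$. If $H=\SO(p,p)$, this averaging does not change the integral, because $\varphi^G_z(a_t)$ is even in $t_p$. If $G=\SO(q,q)$, it does not change the restriction to $H$, on which $t_q=0$.
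\end{proof}

\begin{Rem}
Summing (\ref{eq:coeff}) over $m$ at $z=\rho'+\nu$ gives, under (\ref{eq:generic}),
$$F'_{\rho'+\nu}=\sum_{\mu\prec\nu}B(\nu,\mu)F_{\rho+\mu}\,.$$
This is the Fourier series on the compact dual, a limiting case of the rules in \cite{Ra1}. It is related to (\ref{eq:restriction}) as the series is to the integral in the Master Theorem of \cite{OP}.
\end{Rem}

\section{Comparison with the $L$-factors}\label{section:L}

\noindent
We now prove Theorem \ref{thm:main}(2). Let $\eta_m(\zeta)=(\zeta/|\zeta|)^{2m}$ for $\zeta\in\C^\times$ and $m\in\frac12\Z$. Recall that the character $|\cdot|^y\mathrm{sgn}^\epsilon$ of $\R^\times$, $\epsilon\in\{0,1\}$, has the $L$-factor $\Gamma_\R(s+y+\epsilon)$. The character $|\cdot|_\C^y\eta_m$ of $\C^\times$ has the $L$-factor $\Gamma_\C(s+y+|m|)$, and so does the representation of the Weil group of $\R$ induced from it. Here $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. All spectral parameters below occur with both signs, so the exponential factors contribute only constants.

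The Langlands parameter of $\sigma$ is the sum of the characters given by $w$ and of the parameter $\tau_r$ of the trivial representation of the compact group $\SO(r)$ or $\Un(r)$. The same holds for $\pi$, with $z$ and $r'=|p+1-q|$.

\subsection*{Orthogonal groups}
The parameter of $\sigma$ is $\bigoplus_j(|\cdot|^{2w_j}\oplus|\cdot|^{-2w_j})\oplus\tau_r$. Here $\tau_r=\bigoplus\mathrm{Ind}\,\eta_m$, summed over the $m\geq0$ in the sequence $\frac r2-1,\frac r2-2,\dots$. Set
$$\Lambda_r(y)=\prod_m\Gamma(\tfrac12+m\pm2y),$$
with the same range of $m$. The adjoint representation is the symmetric square for odd $r$ and the exterior square for even $r$. So the factors of $L(1,\sigma,\Ad)$ which involve $w_j$ alone are $\prod_m\Gamma(1+m\pm2w_j)$ and, for odd $r$, $\Gamma(\frac12\pm2w_j)$. Their product is $\Lambda_{r+1}(w_j)$. For $r\geq1$ we have $\Lambda_{r+1}(y)/\Lambda_{r-1}(y)=\Gamma(\frac r2\pm2y)$.

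\subsection*{Unitary groups}
The base change of $\sigma$ has the parameter $\bigoplus_j(|\cdot|_\C^{w_j}\oplus|\cdot|_\C^{-w_j})\oplus\tau_r$. Here $\tau_r=\bigoplus_{m\in X_r}\eta_m$, with $X_r=\{\frac{r-1}2,\frac{r-3}2,\dots,\frac{1-r}2\}$. Set
$$\Lambda_r(y)=\prod_{m\in X_r}\Gamma(\tfrac12+|m|\pm y).$$
The adjoint $L$-factor is the Asai factor of sign $(-1)^{p+q}$. Let $\epsilon\in\{0,1\}$ be the parity of $r$. The factors of $L(1,\sigma,\Ad)$ which involve $w_j$ alone are
\begin{equation}\label{eq:Asai}
\Gamma(\tfrac{1+\epsilon}2\pm w_j)\prod_{m\in X_r}\Gamma(1+|m|\pm w_j)=\Lambda_{r+1}(w_j).
\end{equation}
For $r\geq1$ we have $\Lambda_{r+1}(y)/\Lambda_{r-1}(y)=\Gamma(\frac{r+1}2\pm y)^2$.

\medskip
In both cases we therefore have
\begin{align*}
L(\tfrac12,\pi\times\sigma)&\doteq\prod_{i,j}\Gamma(\hth\pm z_i\pm w_j)\prod_i\Lambda_r(z_i)\prod_j\Lambda_{r'}(w_j),\\
L(1,\sigma,\Ad)&\doteq\prod_{i<j}\Gamma(\theta\pm w_i\pm w_j)\prod_j\Lambda_{r+1}(w_j),\\
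L(1,\pi,\Ad)&\doteq\prod_{i<j}\Gamma(\theta\pm z_i\pm z_j)\prod_i\Lambda_{r'+1}(z_i).
\end{align*}
By (\ref{eq:geom}) and the duplication formula, we also have
$$\Lambda_{r+1}(y)/\Lambda_{r-1}(y)\doteq\Gamma(u_r\pm y)\Gamma(v_r\pm y)\qquad(r\geq1).$$
Since $r'=r+1$ in type I and $r'=r-1$ in type II, it follows that
$$\prod_i\frac{\Lambda_{r'+1}(z_i)}{\Lambda_r(z_i)}\prod_j\frac{\Lambda_{r+1}(w_j)}{\Lambda_{r'}(w_j)}\doteq Q(z,w).$$
Comparison with (\ref{eq:I}) completes the proof of Theorem \ref{thm:main}. It also shows that the archimedean factors $\mathcal P^\natural_\mathfrak v$ in (\ref{eq:BPCZ}) are positive constants, which is Corollary \ref{cor:global}.

\section{One-dimensional $K$-types and the Fourier--Jacobi case}\label{section:FJ}

\noindent
Let $H$ be $\Un(p,q)$ or $\Sp(2n,\R)$. In the first case, $\theta=1$, $u_0=(r+1)/2$, and $\chi$ is the determinant of the factor $\Un(q)$ of $K$. In the second case, $\theta=u_0=\frac12$, $\chi$ is the determinant of $K=\Un(n)$, and $a_t=\mathrm{diag}(e^t,e^{-t})$. In both cases the multiplicities of $H$ are given by $(\theta,u_0,u_0)$. We normalize the Haar measure by the corresponding measure (\ref{eq:dm}), which we denote by $dm_0$. The estimate (\ref{eq:HC}) remains valid.

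For $\ell\in\R$, let $\psi^H_{w,\ell}$ be the spherical function of type $\chi^\ell$ on the universal cover of $H$. It is the normalized matrix coefficient of that $K$-type in the principal series with parameter $w$. By \cite{HS}, Part I, Theorem 5.2.2, and \cite{Sh},
\begin{equation}\label{eq:linebundle}
\psi^H_{w,\ell}(a_t)=\psi^H_{w,-\ell}(a_t)=\prod_j(\cosh t_j)^\ell\;F_w(x),
\qquad(u,v)=\big(u_0+\tfrac\ell2,\,u_0-\tfrac\ell2\big).
\end{equation}
Let $\omega$ be the oscillator representation. Replacing it by its dual, and twisting by a character in the unitary case, we arrange that the Gaussian has $K$-type $\chi^{-\theta}$. The normalized matrix coefficient $\Phi$ of the Gaussian satisfies $\Phi(a_t)=\prod_j(\cosh t_j)^{-\theta}$. The integrands below are then $K$-biinvariant functions on $H$.

\begin{Thm}\label{thm:FJ}
Let $\ell\in\R$, let $z$ and $w$ be imaginary, and form $I(z,w)$ with $(u,v)$ as in (\ref{eq:linebundle}). The following integrals converge absolutely.
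\begin{enumerate}
\item For $G=\Un(p+1,q)$ and $H=\Un(p,q)$,
$$\int_H\psi^G_{z,\ell}(h)\,\psi^H_{w,-\ell}(h)\,dh=I(z,w),$$
with type I if $p\geq q$ and type II if $p<q$.
\item For $H=\Un(p,q)$ or $\Sp(2n,\R)$,
$$\int_H\psi^H_{z,\ell+\theta}(h)\,\psi^H_{w,-\ell}(h)\,\Phi(h)\,dh=I(z,w),$$
with type III.
\item For $\ell=0$, let $\pi$ and $\sigma$ be the representations with matrix coefficients $\psi^H_{z,\theta}$ and $\psi^H_{w,0}$. Then the integral in (2) is $\doteq L(\frac12,\pi\times\sigma)/\big(L(1,\pi,\Ad)L(1,\sigma,\Ad)\big)$, where the Rankin--Selberg factor is the one attached to $\omega$ as in \cite{GGP}.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $-\frac12<\ell<0$, so that $(\theta,u,v)$ is positive. The measure (\ref{eq:dm}) of this triple is $dm=\prod_j(\cosh t_j)^{2\ell}dm_0$. By (\ref{eq:linebundle}), each of the integrals in (1) and (2) equals $\int F'_zF_w\,dm$, of the stated type. For real $\ell$ and imaginary $w$ we have $|\psi_{w,\ell}|\leq\varphi_0$. So both integrands, multiplied by $dm_0$, are bounded by the right-hand side of (\ref{eq:conv}). Theorem \ref{thm:hyper}(2) now gives (1) and (2) for these $\ell$.

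We continue in $\ell$. Write $g\in\kappa(g)\,a_{t(g)}N$ for the Iwasawa decomposition. Let $\beta(t,k)$ be the continuous argument of $\chi(\kappa(a_tk)k^{-1})$ which vanishes at $t=0$. The integral formula for the matrix coefficient is
$$\psi_{w,\ell}(a_t)=\int_Ke^{2\langle w-\rho,\,t(a_tk)\rangle}e^{i\ell\beta(t,k)}\,dk,$$
where $\rho$ is that of the group. The right-hand side is entire in $\ell$. The cocycle relation
$$\beta(t+t',k)=\beta(t,\kappa(a_{t'}k))+\beta(t',k)$$
and the compactness of $K$ give $|\beta(t,k)|\leq C(1+\|t\|)$. Hence
$$|\psi_{w,\ell}(a_t)|\leq e^{C|\Im\ell|(1+\|t\|)}\varphi_0(a_t).$$
In view of (\ref{eq:conv}), the radial integrals in (1) and (2) converge and are holomorphic for $\ell$ in a strip around $\R$. The function $I(z,w)$ is entire in $\ell$, because $u+v$ does not depend on $\ell$. This proves (1) and (2).

For (3), first let $H=\Sp(2n,\R)$. The parameter of $\sigma$ is $1\oplus\bigoplus_j(|\cdot|^{2w_j}\oplus|\cdot|^{-2w_j})$. The representation $\pi$ of the metaplectic group is unramified relative to the additive character of the dual of $\omega$, with parameter $\bigoplus_j(|\cdot|^{2z_j}\oplus|\cdot|^{-2z_j})$. The factors of the quotient of $L$-factors which involve two variables are those in (\ref{eq:I}). The others are
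$$\prod_j\frac{\Gamma(\frac14\pm z_j)}{\Gamma(\frac12\pm2z_j)\Gamma(\frac12\pm w_j)}\doteq\prod_j\frac1{\Gamma(\frac34\pm z_j)\Gamma(\frac12\pm w_j)}=\frac1{Q(z,w)}\,.$$

Now let $H=\Un(p,q)$. The Rankin--Selberg factor is twisted by $\eta_{-1/2}$. The base change of $\pi$, twisted by $\eta_{-1/2}$, has the parameter $\bigoplus_j(|\cdot|_\C^{z_j}\oplus|\cdot|_\C^{-z_j})\oplus\bigoplus_{m\in Y}\eta_m$. Here $Y=X_r-\frac12$ if $p\geq q$, and $Y=X_r+\frac12$ if $p<q$. So $Y$ is $X_{r+1}$ with one endpoint removed. Since $\eta_{1/2}$ restricts to $\mathrm{sgn}$ on $\R^\times$, the parity $\epsilon$ in (\ref{eq:Asai}) is reversed for $\pi$. Again the factors involving two variables are those in (\ref{eq:I}). The others are
$$\prod_j\frac{\Lambda_r(z_j)\,\Gamma(\frac{r+2}2\pm z_j)}{\Lambda_{r+2}(z_j)}\cdot\frac{\Lambda_{r+1}(w_j)}{\Gamma(\frac{r+1}2\pm w_j)\,\Lambda_{r+1}(w_j)}
=\prod_j\frac1{\Gamma(\frac{r+2}2\pm z_j)\Gamma(\frac{r+1}2\pm w_j)}\,,$$
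which is $1/Q(z,w)$.
\end{proof}

Part (3) gives the real local factors, for these vectors, in the refined conjectures for Fourier--Jacobi periods of corank zero. See Xue \cite{Xue} for symplectic groups, and Boisseau, Lu and Xue \cite{BLX} for the proof of the conjecture for unitary groups.

\section{Further remarks and open problems}\label{section:further}

\noindent
Theorem \ref{thm:hyper}(1) is not confined to tempered parameters. When $\Re z_i>\theta/2$, moving $\mathcal C$ back to the imaginary axis adds lower-dimensional integrals, supported on the hyperplanes $w_j=z_i-\hth-l$ with $l\in\Z^+$. At special points of the spherical unitary dual several poles coalesce. We have not worked out the resulting measures. They would describe the representation of $H$ generated by the spherical vector of an arbitrary spherical unitary representation of $G$.

Our argument depends on the fact that the matrix coefficients are scalar hypergeometric functions. For $K$-types of higher dimension one would need a matrix-valued version of Lemma \ref{lemma:Taylor}. Bessel and Fourier--Jacobi periods of higher corank are also outside its scope, since they involve a character of a unipotent group, which has no counterpart on the compact dual.

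Finally, Sakellaridis \cite{Sak} has extended the unramified $p$-adic computation to a large class of spherical varieties. Theorem \ref{thm:main} suggests that his formulas have real analogues. It would be interesting to know for which real spherical pairs these can be interpolated from the finite-dimensional representations.

\end{document}
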